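\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\TT}{\mathfrak{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The lower central series of the MacLane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
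Let $G$ be the fundamental group of the complement of MacLane's arrangement of eight planes in $\C^3$. We show that the ranks of the lower central series quotients of $G$ are $\phi_k(G)=8\phi_k(F_2)+28$ for odd $k\ge 7$, and $\phi_k(G)=8\phi_k(F_2)+24$ for even $k\ge 8$. This proves a conjecture of Roos, starting from his computation of the ranks through degree $15$. The excess over the local contributions comes from a two-step nilpotent ideal of the holonomy Lie algebra, which we describe explicitly in degrees $\ge 7$. It follows that this Lie algebra has infinite-dimensional center, and that its enveloping algebra has transcendental Hilbert series. As an application, we find all the lower central series ranks of Rybnikov's groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In this paper we prove a conjecture of J.-E.~Roos on one of the basic examples in the theory of hyperplane arrangements. The {\em MacLane arrangement} $\A$ consists of the eight planes in $\C^3$ defined by
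\[
xyz(y-x)(z-x)(z+\zeta y)(z+\zeta^2x+\zeta y)(z-x-\zeta^2y)=0,
\qquad \zeta=e^{2\pi i/3}.
\]
Its matroid, introduced in \cite{Mac}, has eight three-point lines, and is realizable over $\C$ but not over the reals. Let $G$ be the fundamental group of the complement of $\A$, and let $\phi_k=\phi_k(G)$ be the rank of the $k$-th quotient of its lower central series (LCS). Our main result, Theorem~\ref{thm:main}, yields the identity
\begin{equation}
\label{eq:lcs}
\begin{split}
\prod_{k=1}^{\infty}(1-t^k)^{\phi_k}
=\frac{(1-2t)^8}{(1-t)^8}\,&(1-t^3)^5(1-t^4)^{18}(1-t^5)^{39}(1-t^6)^{33}\\
&\times\prod_{n=4}^{\infty}(1-t^{2n-1})^{28}(1-t^{2n})^{24}.
\end{split}
\end{equation}

\subsection{}
The left side of \eqref{eq:lcs} has been computed for fiber-type arrangements \cite{FR}, hypersolvable arrangements \cite{JP}, decomposable arrangements \cite{PS}, and graphic arrangements \cite{LS}. In all these cases it is a rational function. The MacLane arrangement belongs to none of these classes; its first few LCS ranks appear in Suciu's survey \cite{Su}.

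Denham and Suciu \cite[Question~1.7]{DS} asked whether the Hilbert series attached to the homotopy Lie algebra of an arrangement is always rational. In response, Roos \cite[\S4]{Ro} computed the ranks $\phi_k(G)$ for $k\le 15$, found that they fit \eqref{eq:lcs}, and conjectured that the pattern continues. In the same range, he observed that the non-local part of the holonomy Lie algebra is abelian modulo central elements, and that the center has dimension $4$ in each odd degree from $7$ on. He answered the question of Denham and Suciu by means of a simpler arrangement, with seven triple flats, whose non-local part is abelian and has dimension one in each degree $\ge 3$. For the MacLane arrangement itself, to our knowledge, neither the formula nor the irrationality has been proved before.

\subsection{}
We work with the rational holonomy Lie algebra $\HH$ of $\A$, which is isomorphic to $\gr(G)\otimes\Q$ by a theorem of Kohno \cite{Ko}. The eight triple flats contribute $8\phi_k(F_2)$ to $\dim\HH_k$, for $k\ge 2$, where $F_2$ is the free group of rank $2$. The remainder is the dimension of the degree $k$ part of an ideal $N$.

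The first step is to account for the numbers $24$ and $28$. In Section~\ref{sect:theta} we map $N$ to an explicit Lie algebra. Each of the eight triple flats gives a family with one element in each degree, of the kind Roos found in his simpler example. Each of the four double flats gives a loop version of a Heisenberg algebra, with four non-central elements in each degree and one central element in each odd degree. Thus
\[
24=8\cdot 1+4\cdot 4,\qquad 28=24+4.
\]

The second step, in Section~\ref{sect:inj}, is an induction based on the Jacobi identity: if our map is bijective in degrees $7$ through $15$, then it is bijective in all higher degrees. Roos's published ranks provide the base of this induction. They are the only machine computation on which the paper relies.

\subsection{}
We draw two further conclusions. In Section~\ref{sect:trans}, we show that the series \eqref{eq:lcs} and the Poincar\'e series of the Orlik--Solomon algebra of $\A$ are transcendental. In Section~\ref{sect:ryb}, we compute the LCS ranks of the arrangements obtained by gluing copies of $\A$ along a triple flat. These include Rybnikov's pair of arrangements with the same intersection lattice and different groups \cite{Ry}.

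\section{The MacLane arrangement}
\label{sect:state}

We begin by fixing notation, recalling what is known, and stating the main theorem. All vector spaces and Lie algebras are over $\Q$. Subscripts denote degrees, and primes on Lie algebras denote derived subalgebras.

\subsection{}
\label{subsect:labels}
The planes of $\A$ may be indexed by the non-zero vectors of $\F_3^2$, in such a way that the rank $2$ flats are the traces of the affine lines. Regarding a flat as the set of planes that contain it, we have four {\em pairs} $\{v,-v\}$ and eight {\em triples}, the affine lines that miss the origin. Each triple is parallel to exactly one pair, and each pair is parallel to exactly two triples.

For each pair $\ell=\{d,-d\}$, fix a basis $d,f$ of $\F_3^2$, and put
\[
p=d,\qquad q=-d,\qquad a_i=f+id,\qquad b_i=-a_i\qquad (i\in\Z/3).
\]
In this labeling, the pairs are $\{p,q\}$ and $\{a_i,b_i\}$, and the triples are
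\begin{equation}
\label{eq:triples}
P=\{a_0,a_1,a_2\},\quad Q=\{b_0,b_1,b_2\},\quad
\{p,a_i,b_{i+1}\},\quad \{q,a_i,b_{i-1}\}.
\end{equation}
The triples parallel to $\ell$ are $P$ and $Q$. Whenever a pair $\ell$ is under discussion, the letters $p,q,a_i,b_i,P,Q$ refer to its labeling.

\subsection{}
The holonomy Lie algebra $\HH$ has generators $x_H$ of degree $1$, one for each $H\in\A$, and relations
\begin{equation}
\label{eq:holo}
\Big[x_H,\sum_{K\in X}x_K\Big]=0\qquad (H\in X),
\end{equation}
where $X$ runs through the rank $2$ flats. We write $p,q,a_i,b_i$ also for the corresponding generators. For a pair, \eqref{eq:holo} says that the two generators commute. For a triple $X=\{H,K,L\}$, it says that
\[
[x_H,x_K]=[x_K,x_L]=[x_L,x_H].
\]
Call this element $\omega_X$; its sign will not matter. By \cite{Ko}, $\phi_k(G)=\dim\HH_k$.

Let $\HH_X$ be the holonomy Lie algebra of a triple $X$. It is the product of a free Lie algebra of rank $2$ and a central line in degree $1$. Hence, $\HH'_X$ lies in the subalgebra generated by any two of the three generators. Killing the $x_H$ with $H\notin X$ defines a retraction $\pi_X\colon\HH\to\HH_X$, so we may view $\HH_X$ as a subalgebra of $\HH$. Distinct triples share at most one plane, and so $\pi_Y(\HH'_X)=0$ for $Y\ne X$.

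\begin{definition}
The {\em non-local ideal} of $\HH$ is $N=\HH'\cap\bigcap_X\ker\pi_X$, where $X$ runs through the triples.
\end{definition}

As in Papadima--Suciu \cite[\S3]{PS}, the retractions split $\HH'$ as a graded vector space:
\begin{equation}
\label{eq:split}
\HH'=N\oplus\bigoplus_X\HH'_X .
\end{equation}
Since the $\omega_X$ span $\HH_2$, the ideal $N$ starts in degree $3$. Applying the retractions, we also see that
\begin{equation}
\label{eq:comm}
[x_H,\omega_X]\in N\ \text{ if } H\notin X,\qquad
[\omega_X,\omega_Y]\in N\ \text{ for all triples } X,Y .
\end{equation}
The next lemma is obtained by the argument of \cite[Proposition~4.1]{PS}, which we include for completeness.

\begin{lemma}
\label{lem:gen}
The ideal $N$ is generated by the elements $[x_H,\omega_X]$ with $H\notin X$. In particular, $N_k=[\HH_1,N_{k-1}]$ for $k\ge 4$.
\end{lemma}

\begin{proof}
Let $I\subset N$ be the ideal generated by these elements, and compute modulo $I$. If $Y\ne X$, then two planes of $X$ lie outside $Y$. Their generators commute with $\omega_Y$, and thus $[\omega_Y,\HH'_X]=0$.

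Now let $H\notin X$. We show by induction on the degree that $[x_H,\HH'_X]=0$, the case of degree $2$ being clear. For $K\in X$ and $c\in\HH'_X$, we have
\[
[x_H,[x_K,c]]=[[x_H,x_K],c]+[x_K,[x_H,c]].
\]
The bracket $[x_H,x_K]$ is either $0$ or $\pm\omega_Y$ with $Y\ne X$, so the first term vanishes. The second vanishes by induction.

Consequently, $I+\sum_X\HH'_X$ is an ideal. It contains $\HH_2$, so it equals $\HH'$. By \eqref{eq:split}, $I=N$.
\end{proof}

\subsection{}
Set $\nu_k=\dim N_k$. By \eqref{eq:split},
\begin{equation}
\label{eq:phinu}
\phi_k(G)=8\phi_k(F_2)+\nu_k\qquad (k\ge 2).
\end{equation}
The following values were computed by Roos, using a program of L\"ofwall.

\begin{theorem}[{\cite[\S4]{Ro}}]
\label{thm:roos}
The dimensions of $\HH_k$, for $k=2,\dots,15$, are
\[
8,\ 21,\ 42,\ 87,\ 105,\ 172,\ 264,\ 476,\ 816,\ 1516,\ 2704,\ 5068,\ 9312,\ 17484.
\]
Equivalently, the numbers $\nu_3,\dots,\nu_{15}$ are
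\[
5,\ 18,\ 39,\ 33,\ 28,\ 24,\ 28,\ 24,\ 28,\ 24,\ 28,\ 24,\ 28 .
\]
\end{theorem}

Roos works with the quotient of $\HH$ by the central element $\sum_Hx_H$. This affects only degree $1$, and explains why his version of \eqref{eq:lcs} has $(1-t)^9$ in the denominator.

\subsection{}
Our main theorem establishes Roos's formula, together with his structural predictions, in all remaining degrees.

\begin{theorem}
\label{thm:main}
Let $\HH$ be the holonomy Lie algebra of the MacLane arrangement, and $N$ its non-local ideal.
\begin{enumerate}
\item\label{m1} The map $\Theta\colon N\to\TT$ defined in \S\ref{subsect:theta} is an isomorphism in degrees $\ge 7$. Thus, for $k\ge 7$, we have $\nu_k=28$ if $k$ is odd, and $\nu_k=24$ if $k$ is even.
\item\label{m2} The derived algebra $[N,N]$ is central in $\HH$.
\item\label{m3} For $k\ge 7$, the degree $k$ part of the center of $\HH$ has dimension $4$ if $k$ is odd, and vanishes if $k$ is even.
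\item\label{m4} The LCS ranks of $G$ are given by \eqref{eq:lcs}.
\end{enumerate}
\end{theorem}

\section{The $\Theta$ map}
\label{sect:theta}

Here we construct twelve maps out of $N$, and show that they are jointly surjective in degrees $\ge 6$. No use is made of Theorem~\ref{thm:roos}.

\subsection{}
\label{subsect:five}
Fix a pair $\ell$. Let $E_{rs}$ be the matrix units of size $5$, with indices $r,s$ in the set $\Z/3\sqcup\{+,-\}$. With $j$ running through $\Z/3$, put
\begin{align*}
\rho(p)&=E_{++}+\sum_j(E_{jj}-E_{j-}), &
\rho(a_i)&=E_{i+1,-}+E_{+,i-1}-E_{+-},\\
\rho(q)&=-E_{++}+3E_{+-}-\sum_jE_{+j}, &
\rho(b_i)&=-E_{ii}.
\end{align*}
Multiplying out, one finds that $\rho(p)$ commutes with $\rho(q)$, that $\rho(b_i)$ commutes with $\rho(a_i)$ and with each $\rho(b_j)$, and that
\begin{equation}
\label{eq:table}
\begin{aligned}
[\rho(a_i),\rho(a_{i+1})]&=E_{+-},\\
[\rho(p),\rho(a_i)]=[\rho(a_i),\rho(b_{i+1})]=[\rho(b_{i+1}),\rho(p)]&=E_{i+1,-},\\
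[\rho(q),\rho(a_i)]=[\rho(a_i),\rho(b_{i-1})]=[\rho(b_{i-1}),\rho(q)]&=-E_{+,i-1}.
\end{aligned}
\end{equation}
By \eqref{eq:triples}, $\rho$ is a representation of $\HH$.

Let $C^P=\bigoplus_{k\ge 1}\Q t^k$ be the graded $\HH$-module on which $p$ acts as multiplication by $t$, the generator $q$ acts as multiplication by $-t$, and the other six generators act as zero. Note that $\HH'$ annihilates $C^P$. This is the module used by Roos for his simpler arrangement \cite[\S4]{Ro}; the matrices above take the place of his cocycle.

\begin{lemma}
\label{lem:gamma}
We have $\rho(N)\subset\Q E_{+-}$. For $n\in N_k$ with $\rho(n)=cE_{+-}$, set $\gamma^P(n)=ct^k$. Then $\gamma^P\colon N\to C^P$ is a map of $\HH$-modules which vanishes on $[N,N]$.
\end{lemma}

\begin{proof}
The bracket $[\rho(x_H),E_{+-}]$ equals $E_{+-}$ for $H=p$, equals $-E_{+-}$ for $H=q$, and vanishes otherwise. The bracket $[\rho(x_H),E_{j-}]$ lies in $\Q E_{+-}$ unless $H\in\{p,b_j\}$, and $[\rho(x_H),E_{+j}]$ lies in $\Q E_{+-}$ unless $H\in\{q,b_j\}$. In view of \eqref{eq:table}, $\rho([x_H,\omega_X])\in\Q E_{+-}$ whenever $H\notin X$. The assertions now follow from Lemma~\ref{lem:gen}.
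\end{proof}

The involution $v\mapsto-v$ induces an automorphism $\tau$ of $\HH$ which preserves $N$, interchanges $p$ with $q$, and interchanges $a_i$ with $b_i$. Using $\rho\circ\tau$ in place of $\rho$, we obtain a module $C^Q$, with the roles of $p$ and $q$ reversed, and a map $\gamma^Q\colon N\to C^Q$. Consider the element
\[
s=[[a_2,b_0],[a_1,b_0]].
\]
By \eqref{eq:comm}, it lies in $N_4\cap\HH''$. From \eqref{eq:table}, we get $\rho(s)=[E_{0-},-E_{+0}]=E_{+-}$ and $\rho(\tau s)=[-E_{+2},E_{1-}]=0$. Therefore,
\begin{equation}
\label{eq:s}
\gamma^P(s)=t^4,\quad \gamma^Q(s)=0,\qquad
\gamma^P(\tau s)=0,\quad \gamma^Q(\tau s)=t^4 .
\end{equation}

\subsection{}
\label{subsect:heis}
The second construction uses the two-dimensional representation of the symmetric group $S_3$, or equivalently, the infinitesimal reduced Burau representation on three strands. Let $V$ be the rational Euclidean plane spanned by vectors $v_i$ ($i\in\Z/3$) with
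\[
v_0+v_1+v_2=0,\qquad v_i\cdot v_i=2,\qquad v_i\cdot v_j=-1\quad(i\ne j).
\]
Define operators on $V$ by
\[
A_iv=(v_i\cdot v)\,v_i,\qquad gv_{i+1}=v_i,\qquad \xi=\tfrac13(g-g^{-1}).
\]
The $A_i$ have rank one, form a basis of the symmetric operators, and add up to the scalar $3$. The operator $g$ is a rotation of order $3$. The operators $\xi$ and $[A_0,A_1]$ are skew-symmetric and non-zero, hence invertible. In particular, the $A_i$ generate $\End(V)$ as an algebra. Since $v_i\cdot\xi v_i=0$ and $v_i\cdot\xi v_{i\pm1}=\pm1$, we have
\begin{equation}
\label{eq:ident}
A_ig^{\pm1}=g^{\pm1}A_{i\pm1},\qquad
A_i\xi A_i=0,\qquad
A_i\xi A_{i\pm1}=\pm A_ig^{\pm1}.
\end{equation}

Let $W=\End(V)$, with the positive definite form $\langle w,w'\rangle=\tr(w^{\top}w')$. For a fixed pair $\ell$, define operators $\lambda_H$ on $W$ and elements $\theta_H\in W$ by
\begin{equation}
\label{eq:lambda}
\begin{aligned}
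\lambda_{a_i}w&=A_iw, & \lambda_{b_i}w&=-wA_i, & \lambda_p&=0, & \lambda_q&=0,\\
\theta_{a_i}&=0, & \theta_{b_i}&=-\xi A_i, & \theta_p&=g, & \theta_q&=-g^{-1}.
\end{aligned}
\end{equation}
Each $\lambda_H$ is self-adjoint and singular. Together, they generate the algebra $\End(W)$. As $\sum_iA_i$ is a scalar, they define a representation of $\HH_P\times\HH_Q$.

Let $\NN^\ell$ be the graded Lie algebra whose degree $k$ part ($k\ge1$) is $Wt^k\oplus\Q z_k$. Here $z_k$ is a central element, non-zero exactly when $k$ is odd and $k\ge 3$, and
\begin{equation}
\label{eq:heis}
[wt^i,w't^j]=(-1)^i\langle w,w'\rangle\,z_{i+j}.
\end{equation}
This bracket is skew-symmetric, because it vanishes unless $i+j$ is odd. Since $\lambda_H$ is self-adjoint, the rule $wt^i\mapsto(\lambda_Hw)t^{i+1}$, $z_k\mapsto0$ is a derivation. Hence, $\HH_P\times\HH_Q$ acts on $\NN^\ell$. Write $\pi=(\pi_P,\pi_Q)\colon\HH\to\HH_P\times\HH_Q$.

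\begin{lemma}
\label{lem:phi}
The assignment $x_H\mapsto\theta_Ht+\pi(x_H)$ defines a morphism of graded Lie algebras
\[
\Phi^\ell\colon\HH\longrightarrow\NN^\ell\rtimes(\HH_P\times\HH_Q).
\]
\end{lemma}

\begin{proof}
For a flat $X$, put $\lambda_X=\sum_{K\in X}\lambda_K$ and $\theta_X=\sum_{K\in X}\theta_K$. Since $z_2=0$, relation \eqref{eq:holo} amounts to
\begin{equation}
\label{eq:cocycle}
\lambda_H\theta_X=\lambda_X\theta_H\qquad(H\in X).
\end{equation}
Summing over $H\in X$ gives a tautology, so in each flat we may omit one plane.

For $X=P$ and $X=\{p,q\}$, both sides vanish. For $X=Q$, we have $\theta_{b_i}=\lambda_{b_i}\xi$, and $\lambda_Q$ is a scalar, so \eqref{eq:cocycle} holds. For $X=\{a_i,b_i\}$ and $H=a_i$, the condition is $A_i\xi A_i=0$. For $X=\{p,a_i,b_{i+1}\}$, the conditions at $p$ and $a_i$ are
\[
A_ig-gA_{i+1}=0,\qquad A_i(g-\xi A_{i+1})=0.
\]
For $X=\{q,a_i,b_{i-1}\}$, the conditions at $q$ and $a_i$ are
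\[
A_ig^{-1}-g^{-1}A_{i-1}=0,\qquad A_i(g^{-1}+\xi A_{i-1})=0.
\]
All of these are contained in \eqref{eq:ident}.
\end{proof}

The map $\Phi^\ell$ sends $N$ into $\NN^\ell$. It also makes $\NN^\ell$ into an $\HH$-module, with
\begin{equation}
\label{eq:action}
x_H\cdot wt^j=(\lambda_Hw)\,t^{j+1}-\langle\theta_H,w\rangle\,z_{j+1},
\qquad x_H\cdot z_j=0 .
\end{equation}

\subsection{}
\label{subsect:theta}
Regard each $C^X$ as an abelian Lie algebra, and set
\[
\TT=\prod_\ell\NN^\ell\times\prod_XC^X,\qquad
\Theta=\big((\Phi^\ell)_\ell,(\gamma^X)_X\big)\colon N\longrightarrow\TT,
\]
where $\ell$ runs through the four pairs and $X$ through the eight triples. Then $\Theta$ is a morphism of graded Lie algebras and of $\HH$-modules. For $k\ge 2$, the dimension of $\TT_k$ is $28$ if $k$ is odd, and $24$ if $k$ is even.

Let $Z\subset\TT$ be the span of the elements $z_k$ of the four factors $\NN^\ell$. We have
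\begin{equation}
\label{eq:Z}
[\TT,\TT]\subset Z,\qquad \HH\cdot Z=0 .
\end{equation}
The $\HH$-module $T=\TT/Z$ is the direct sum of twelve submodules: the eight $C^X$, and the four modules $W^\ell=\bigoplus_{j\ge1}Wt^j$. For each pair $\ell$, formulas \eqref{eq:lambda} give the following.
\begin{enumerate}
\item[(T1)] The element $\sigma=a_0+a_1+a_2$ acts on $W^\ell$ as multiplication by $3t$.
\item[(T2)] Each of $\omega_P$ and $\omega_Q$ maps $W^\ell_j$ bijectively onto $W^\ell_{j+2}$, and annihilates the other eleven summands of $T$.
\end{enumerate}
Indeed, on $W^\ell$ these two elements act, up to sign and a factor $t^2$, by left and right multiplication by $[A_0,A_1]$. They act as zero on $C^X$ since they lie in $\HH'$. They act as zero on the other $W^{\ell'}$, since the retractions onto the triples parallel to $\ell'$ kill them.

\begin{prop}
\label{prop:surj}
\mbox{}
\begin{enumerate}
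\item\label{s1} For $k\ge5$, the map $N_k\cap\HH''\to T_k$ induced by $\Theta$ is surjective.
\item\label{s2} For $k\ge6$, the map $\Theta_k\colon N_k\to\TT_k$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{s1} Fix a pair $\ell$. Since $\theta_{a_i}=0$, we have, for each $H\notin P$,
\[
\Phi^\ell([\omega_P,x_H])=\pm[A_0,A_1]\,\theta_H\,t^3 .
\]
The operators $\xi A_i$ span the traceless elements of $W$, and $\tr g\ne0$. So the $\theta_H$ with $H\notin P$ span $W$, and $N_3$ projects onto $W^\ell_3$. By (T1), $N_j$ projects onto $W^\ell_j$ for all $j\ge3$. By (T2), the image of $[\omega_P,N_{k-2}]\subset N_k\cap\HH''$ in $T_k$ is exactly $W^\ell_k$.

It remains to reach the $C^X$, modulo the summands $W^\ell$. By \eqref{eq:s}, the element $(\ad p)^{k-4}(s)\in N_k\cap\HH''$ has component $t^k$ in $C^P$, and component $0$ in $C^Q$. Its components in the other six $C^X$ vanish, because $k>4$ and $p$ acts on them as zero. The element $(\ad q)^{k-4}(\tau s)$ does the same for $C^Q$.

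\eqref{s2} If $k$ is even, then $\TT_k=T_k$, and part \eqref{s1} applies. If $k\ge7$ is odd, fix $\ell$, and choose $n\in N_{k-1}$ such that $\Theta(n)=gt^{k-1}\in\NN^\ell$. By \eqref{eq:action}, $\Theta([p,n])=-2z_k\in\NN^\ell$. Thus, the image of $\Theta_k$ contains $Z_k$, and we conclude by part \eqref{s1}.
\end{proof}

\section{Injectivity of $\Theta$}
\label{sect:inj}

By Theorem~\ref{thm:roos}, the map $\Theta$ has a kernel in degree $6$. The heart of the paper is the next result, which shows that a kernel cannot reappear after the range covered by that theorem.

\begin{prop}
\label{prop:step}
Let $k\ge16$. If $\Theta_j$ is bijective for $7\le j<k$, then $\Theta_k$ is bijective.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:surj}, it suffices to show that $\dim N_k\le\dim\TT_k$. We identify $N_j$ with $\TT_j$, for $7\le j<k$. In particular, $Z_j$ becomes a subspace of $N_j$ in this range. Any bracket with an element of $N$ whose total degree lies in this range may be computed in $\TT$.

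\begin{claim}
\label{c1}
For $7\le j<k$, the subspace $Z_j$ is central in $\HH$.
\end{claim}

\begin{proof}
It is enough to check that $[\HH_1,Z_j]=0$. For $j\le k-2$, this follows from \eqref{eq:Z}. Let $j=k-1$ be odd, and fix a pair $\ell$ and a plane $H$. Choose a non-zero $w\in\ker\lambda_H$, and put $n=wt^7$ and $n'=wt^{k-8}$, in the factor $\NN^\ell$. By \eqref{eq:heis}, $[n,n']$ is a non-zero multiple of $z_{k-1}$. By \eqref{eq:action}, $[x_H,n]\in Z_8=0$, and $[x_H,n']\in Z_{k-7}$, which we already know to be central. The Jacobi identity gives $[x_H,[n,n']]=0$.
\end{proof}

By \eqref{eq:Z} and Claim~\ref{c1}, the spaces $[N,N]_{k-1}$ and $[N,N]_{k-2}$ are central in $\HH$. Hence,
\begin{equation}
\label{eq:move}
[[y,n],n']=-[n,[y,n']]
\end{equation}
whenever $y\in\HH$ has degree $1$ or $2$, and $n,n'\in N$ are homogeneous elements such that the total degree is $k$. This allows us to transfer degree from one factor of a bracket to the other.

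\begin{claim}
\label{c2}
$[N,N]_k=[N_7,N_{k-7}]$.
\end{claim}

\begin{proof}
Let $i+j=k$, with $i,j\ge3$. If $i<7$, then $N_j=[\HH_1,N_{j-1}]$ by Lemma~\ref{lem:gen}, and so $[N_i,N_j]\subset[N_{i+1},N_{j-1}]$ by \eqref{eq:move}. If $i>7$, the same reasoning gives $[N_i,N_j]\subset[N_{i-1},N_{j+1}]$. Iterate until $i=7$.
\end{proof}

\begin{claim}
\label{c3}
The space $[N,N]_k$ has dimension at most $4$, and vanishes if $k$ is even.
\end{claim}

\begin{proof}
By Claim~\ref{c1}, the bracket induces bilinear maps
\[
\beta\colon T_i\times T_{k-i}\longrightarrow N_k\qquad(7\le i\le k-7).
\]
By \eqref{eq:move}, $\beta(yu,u')=-\beta(u,yu')$, whenever $y$ has degree $1$ or $2$, and $u,u'$ have degree at least $7$. By Claim~\ref{c2}, we need only examine $\beta(u,u')$ for $u\in T_7$ and $u'\in T_{k-7}$, each lying in a single summand. There are three cases.

(a) Suppose $u'\in C^X$, and view it as an element of $N_{k-7}$. Since $\HH'$ annihilates $C^X$, the element $u'$ commutes with $\HH_j$ for $2\le j\le5$. By the Jacobi identity, it commutes with $\HH''_7=[\HH_2,\HH_5]+[\HH_3,\HH_4]$. By Proposition~\ref{prop:surj}\eqref{s1}, $u$ lifts to $\HH''_7$. Thus, $\beta(u,u')=0$.

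(b) Suppose $u'\in W^\ell$, and $u$ lies in a different summand. By (T2), we may write $u'=\omega_Pu''$, with $u''$ of degree $k-9\ge7$. Then $\beta(u,u')=-\beta(\omega_Pu,u'')=0$, again by (T2).

(c) Suppose both $u$ and $u'$ lie in $W^\ell$. For $w,w'\in W$, put $b(w,w')=\beta(wt^7,w't^{k-7})$. Taking $y=\sigma$ and using (T1), we find that
\begin{equation}
\label{eq:shift}
\beta(wt^i,w't^{k-i})=(-1)^{i-7}\,b(w,w')\qquad(7\le i\le k-7).
\end{equation}
Taking $y=x_H$, we then obtain $b(\lambda_Hw,w')=b(w,\lambda_Hw')$. Compose $b$ with any linear functional on $N_k$, and write the result as $\langle Bw,w'\rangle$. As the $\lambda_H$ are self-adjoint, $B$ commutes with all of them. They generate $\End(W)$, so $B$ is a scalar. It follows that
\[
b(w,w')=\langle w,w'\rangle\,\eta^\ell
\]
for a single element $\eta^\ell\in N_k$. Finally, compare the cases $i=7$ and $i=k-7$ of \eqref{eq:shift}. Skew-symmetry of the bracket gives $(-1)^k\eta^\ell=-\eta^\ell$.

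Hence, $[N,N]_k$ is spanned by the four elements $\eta^\ell$, and these vanish when $k$ is even.
\end{proof}

\begin{claim}
\label{c4}
The space $N_k/[N,N]_k$ has dimension at most $24$.
\end{claim}

\begin{proof}
By Claim~\ref{c1}, $J=[N,N]+\sum_{7\le j<k}Z_j$ is an ideal of $\HH$. Consider the $\HH$-module $M=N/J$. We have $M_k=N_k/[N,N]_k$, and $M_j=T_j$ for $7\le j<k$. By Lemma~\ref{lem:gen}, $M_k=\HH_1M_{k-1}$. So it is enough to bound the contribution to $M_k$ of each summand of $T_{k-1}$.

The ideal $N$ acts trivially on $M$. By \eqref{eq:comm}, the operators $\omega_X$ on $M$ commute with one another, and $\omega_X$ commutes with $x_H$ whenever $H\notin X$.

Consider a summand $W^\ell$. If $H\notin P$, then (T2) gives
\[
x_HW^\ell_{k-1}=x_H\,\omega_PW^\ell_{k-3}
=\omega_P\,x_HW^\ell_{k-3}\subset\omega_PW^\ell_{k-2}.
\]
If $H\in P$, then $H\notin Q$, and in the same way $x_HW^\ell_{k-1}\subset\omega_QW^\ell_{k-2}$. Moreover,
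\[
\omega_QW^\ell_{k-2}=\omega_Q\,\omega_PW^\ell_{k-4}
=\omega_P\,\omega_QW^\ell_{k-4}=\omega_PW^\ell_{k-2}.
\]
Thus, $\HH_1W^\ell_{k-1}\subset\omega_PW^\ell_{k-2}$, a space of dimension at most $4$.

Now consider a summand $C^P$; the case of $C^Q$ is symmetric. Write $c_j$ for its basis element in degree $j<k$. Since $p$ and $q$ commute,
\[
q\,c_{k-1}=qp\,c_{k-2}=pq\,c_{k-2}=-p\,c_{k-1}.
\]
If $H\ne p,q$, then $[x_H,p]=\pm\omega_Y$, for a triple $Y$ which contains $p$, and hence does not contain $q$. As $x_Hc_{k-2}=0$ and $\omega_Yc_{k-3}=0$ in $T_{k-1}$, we get
\[
x_Hc_{k-1}=x_Hp\,c_{k-2}=\pm\,\omega_Yc_{k-2}
=\mp\,\omega_Y\,q\,c_{k-3}=\mp\,q\,\omega_Yc_{k-3}=0 .
\]
Thus, $\HH_1C^P_{k-1}$ is spanned by $p\,c_{k-1}$.

Altogether, $\dim M_k\le4\cdot4+8\cdot1=24$.
\end{proof}

Claims~\ref{c3} and~\ref{c4} show that $\dim N_k\le28$ if $k$ is odd, and $\dim N_k\le24$ if $k$ is even. These are the dimensions of $\TT_k$, so the proposition is proved.
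\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

For $7\le k\le15$, the map $\Theta_k$ is surjective by Proposition~\ref{prop:surj}, and its source and target have the same dimension by Theorem~\ref{thm:roos}. So it is bijective in this range. Induction, using Proposition~\ref{prop:step}, gives Part~\eqref{m1}.

The ideal $[\HH,[N,N]]$ lies in degrees $\ge7$, and $\Theta$ annihilates it, by \eqref{eq:Z}. Hence it is zero, which is Part~\eqref{m2}.

For Part~\eqref{m3}, let $k\ge7$. By \eqref{eq:Z} and Part~\eqref{m1}, the preimage of $Z_k$ in $N_k$ is central. Conversely, let $c\in\HH_k$ be central. The center of $\HH_X$ lies in degree $1$, so $\pi_X(c)=0$ for every triple $X$; that is, $c\in N$. The image of $c$ in $T$ is annihilated by $\HH_1$. But on each summand of $T$, some element of $\HH_1$ acts injectively. Therefore, $\Theta(c)\in Z_k$. This space has dimension $4$ or $0$, according to whether $k$ is odd or even.

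Finally, Witt's formula gives $\prod_{k\ge2}(1-t^k)^{\phi_k(F_2)}=(1-2t)/(1-t)^2$. Since $\phi_1(G)=8$, formula \eqref{eq:phinu} becomes
\begin{equation}
\label{eq:L}
\prod_{k=1}^{\infty}(1-t^k)^{\phi_k(G)}
=\frac{(1-2t)^8}{(1-t)^8}\prod_{k=3}^{\infty}(1-t^k)^{\nu_k}.
\end{equation}
Inserting $\nu_3,\dots,\nu_6$ from Theorem~\ref{thm:roos}, and the remaining $\nu_k$ from Part~\eqref{m1}, we obtain Part~\eqref{m4}. \hfill\qed

\section{Transcendental Poincar\'e series}
\label{sect:trans}

Denote by $L(t)$ the series \eqref{eq:lcs}. By the Poincar\'e--Birkhoff--Witt theorem, $1/L(t)$ is the Hilbert series of the enveloping algebra of $\HH$. Let $A$ be the rational Orlik--Solomon algebra of $\A$, and let
\[
P_A(t)=\sum_{i\ge0}\dim\Ext^i_A(\Q,\Q)\,t^i
\]
be its Poincar\'e series. The Yoneda algebra $\Ext_A(\Q,\Q)$ is the enveloping algebra of the homotopy Lie algebra studied in \cite{DS} and \cite{Ro}. We can now confirm the irrationality conjectured by Roos.

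\begin{corollary}
\label{cor:trans}
The Poincar\'e series of $A$ is given by
\begin{equation}
\label{eq:poin}
\frac{1}{P_A(t)}=\frac{(1+t)L(t)-(1-t)(1-7t+13t^2)}{t}.
\end{equation}
Both $L(t)$ and $P_A(t)$ are transcendental over $\C(t)$.
\end{corollary}

\begin{proof}
The algebra $A$ is the tensor product of an exterior algebra on one generator and an algebra $R$ with Hilbert series $R(t)=1+7t+13t^2$. Hence, $P_A(t)=P_R(t)/(1-t)$, and the quadratic dual of $R$ has Hilbert series $R^!(t)=(1-t)/L(t)$. Since $R$ vanishes in degrees $\ge3$, L\"ofwall's formula \cite{Lo}, in the form recalled in \cite[(2.10)]{Ro}, applies:
\[
\frac1{P_R(t)}=\frac{1+1/t}{R^!(t)}-\frac{R(-t)}{t}.
\]
This gives \eqref{eq:poin}.

By \eqref{eq:L} and \eqref{eq:poin}, it remains to show that $F(t)=\prod_{k\ge3}(1-t^k)^{\nu_k}$ is transcendental. The $\nu_k$ are bounded and positive. So $F$ is analytic in the unit disk and positive on $(0,1)$, and $F(t)=O((1-t)^r)$ as $t\to1^-$, for every $r$. A non-zero algebraic function has finite order at $t=1$, by Puiseux's theorem. Thus, $F$ is not algebraic.
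\end{proof}

\section{Rybnikov arrangements}
\label{sect:ryb}

Let $\A^1,\dots,\A^r$ be arrangements in $\C^3$, each with the MacLane matroid, such that any two of them have exactly the same triple $X$ in common. Say that $\B=\A^1\cup\dots\cup\A^r$ is a {\em generic gluing} if its rank $2$ flats are those of the $\A^i$, together with the pairs $\{H,K\}$ for which $H\in\A^i\setminus X$ and $K\in\A^j\setminus X$, with $i\ne j$. Rybnikov's two arrangements of $13$ planes \cite{Ry} are generic gluings with $r=2$.

\begin{prop}
\label{prop:ryb}
The group $G(\B)$ of a generic gluing of $r$ MacLane arrangements satisfies
\[
\prod_{k=1}^{\infty}(1-t^k)^{\phi_k(G(\B))}
=\frac{L(t)^r}{\big((1-t)(1-2t)\big)^{r-1}} .
\]
Equivalently, $\phi_1(G(\B))=5r+3$, and $\phi_k(G(\B))=(7r+1)\phi_k(F_2)+r\nu_k$ for $k\ge2$.
\end{prop}

\begin{proof}
In the holonomy Lie algebra of $\A^i$, let $K^i$ be the subalgebra generated by the $x_H$ with $H\notin X$. If $H\notin X$ and $H'\in X$, then $[x_{H'},x_H]$ is either zero or equal to $\pm[x_H,x_{H''}]$, where $H''\notin X$ is the third plane of the triple through $H$ and $H'$. Hence, $K^i$ is an ideal, and $\HH(\A^i)=K^i\rtimes\HH_X$.

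Each $\HH(\A^i)$ is a retract of the holonomy Lie algebra $\HH(\B)$, because every rank $2$ flat of $\A^i$ is a flat of $\B$. Inside $\HH(\B)$, the generators of $K^i$ commute with those of $K^j$, for $i\ne j$. So the $K^i$ are pairwise commuting ideals, and $\HH(\B)=\HH_X+\sum_iK^i$. The sum is direct, since the $i$-th retraction is the identity on $\HH_X$ and $K^i$, and kills the other $K^j$. Thus,
\[
\dim\HH_k(\B)=r\dim\HH_k-(r-1)\dim(\HH_X)_k .
\]
The pencil $X$ has LCS product $(1-t)(1-2t)$, and the result follows from \cite{Ko} and Theorem~\ref{thm:main}.
\end{proof}

In particular, both of Rybnikov's groups have LCS ranks
\[
\phi_k=15\,\phi_k(F_2)+
\begin{cases}
56 & \text{for odd $k\ge7$},\\
48 & \text{for even $k\ge8$}.
\end{cases}
\]

\end{document}
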